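\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vb}{\mathcal{V}_{\mathrm b}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\rx}{\rho_{\mathbb X}}
\newcommand{\DV}{\mathrm{Diff}_{\mathcal V}}
\newcommand{\Db}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\re}{\operatorname{Re}}
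\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Iterated Branching Asymptotics for Corner Operators of Arbitrary Singularity Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{headings}
\maketitle

\begin{abstract}
We prove that solutions of elliptic corner-degenerate differential equations on a compact stratified space of arbitrary singularity order have complete asymptotic expansions at all strata, jointly in all axial variables. Nothing is assumed about the spectra of the conormal symbols. The exponents may vary along the strata, cross, and change multiplicities, also in the limit towards deeper strata. The only hypothesis on the operator is that it has finite-dimensional kernel and closed range in the weighted space containing the solution. For constant exponents the solutions are polyhomogeneous. We obtain the same expansions for coercive variational problems, in particular for the eigenfunctions of the Laplacian of every iterated wedge metric and for mixed problems in curved polyhedra of any dimension, and for decaying solutions of fully non-linear equations.
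\end{abstract}

\tableofcontents
\newpage

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
\markboth{INTRODUCTION}{INTRODUCTION}

This paper deals with elliptic equations $Au=f$ on a compact space $M$ of singularity order $k$. Such a space has a stratification $s(M)=(s_0(M),\dots,s_k(M))$, and near $s_j(M)$ it is a bundle of cones whose base is a space of the same kind and of lower order. Polyhedra and products of cones are examples. A main purpose of the pseudo-differential calculus on $M$ is to tell how solutions behave near the strata. The Mellin-edge quantisation of Schulze and Wei \cite{SW} for $k=2$ is a step towards operator algebras that carry this information. The underlying problem, to characterise the discrete, branching and iterated asymptotics of solutions for arbitrary $k$, appears in Schulze's list \cite[Section 3]{S09}. Already the weaker question of when solutions are conormal is singled out as an important problem by Mazzeo and Montcouquiol \cite{MM}.

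At a conical point solutions have expansions into terms $r^z\log^pr$, where $z$ runs through the spectrum of the conormal symbol and its integer shifts, cf.\ Kondrat'ev \cite{Ko}. Along a smooth edge the same is true for constant spectrum, cf.\ Mazzeo \cite{Ma}. In general the spectrum depends on the point of the edge. This has led to continuous and branching asymptotics, cf.\ \cite{S91}, \cite{SV}, to the stable expansions of Costabel and Dauge \cite{CD} and Maz'ya and Rossmann \cite{MR}, and to the kernel bundles of Krainer and Mendoza \cite{KM}. For $k=2$ and $\dim s_2(M)=0$ iterated asymptotics are part of the calculus of \cite{S02}. Dauge's book \cite{Da} contains a regularity theory for polyhedra and splittings into edge and vertex singularities. A parametrix construction of depth two is given by Mazzeo and Witten \cite{MW}, see also \cite{FMM}, where a forthcoming general account of iterated edge parametrices is announced. For arbitrary $k$ there are the parametrices of Chang and Schulze \cite{CS}, partial expansions for the de Rham operator \cite{ALMP2}, resolvents of Dirac type operators \cite{AG}, and regularity results in weighted spaces, cf.\ \cite{BMNZ}. We know of no earlier theorem giving complete joint expansions for general elliptic operators when $k\ge3$, or giving pointwise discrete branching expansions for such operators uniformly up to a deeper stratum.

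Here we establish these expansions for every $k$. Near a corner of the stretched manifold there are coordinates $(y_1,r_1,\dots,y_l,r_l,x)$, $l\le k$, in which $\y_j=(y_1,r_1,\dots,r_{j-1},y_j)$ parametrises the stratum belonging to the axial variable $r_j$. Assume that $A$ has finite-dimensional kernel and closed range in a weighted Sobolev space containing $u$, and that $f$ has asymptotics. Theorems \ref{main} and \ref{expansion} say that for every $N$ the solution is locally a finite sum of terms
\[
c(y,r,x)\prod_{j\in J}\frac1{2\pi i}\oint\frac{r_j^z\,z^{\nu_j}}{P_j(\y_j,z)}\,dz,\qquad J\subseteq\{1,\dots,l\}.
\]
The coefficient $c$ is smooth in $y$, $x$ and the $r_j$, $j\in J$, and it is flat of order $N$ in the other $r_j$. The $P_j$ are monic polynomials in $z$ with coefficients that are smooth up to the deeper strata. Their zeros at the given corner point are integer shifts of points of the conormal spectrum, or exponents of $f$. For instance, $P=(z-z_1(\y))(z-z_2(\y))$ produces $(r^{z_1}-r^{z_2})/(z_1-z_2)$, which turns into $r^{z_1}\log r$ where the exponents meet.

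The proof does not construct a parametrix and has three ingredients. First, the vector fields that normalise the Lie algebra of degenerate vector fields span all vector fields tangent to the boundary. Their flows yield conormal regularity at all strata at once. This adapts the classical method of translations, in the form of smoothness under group actions, cf.\ Cordes \cite{Co}; for $k=1$ compare the commutator argument in \cite{Ma}. Secondly, the global a priori estimate implies parameter-dependent estimates for all conormal symbols, uniformly up to the deeper strata. Kondrat'ev's shift of the Mellin contour then applies at each face separately. Thirdly, we record asymptotics by scalar operators $P_j(\y_j,r_j\partial_{r_j})$ that annihilate the singular terms. For constant coefficients this is Melrose's description of polyhomogeneity \cite[Chapter 4]{Me}. With variable coefficients these operators do not commute, but they depend on the variables in a triangular way, and this suffices to pass from separate to joint expansions. Contour integrals as stable singular functions go back to \cite{S91} and \cite{CD}.

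Section 1 introduces the operators and the notion of ellipticity. In Section 2 we define spaces with asymptotics and derive the joint expansion of their elements. The main result is Theorem \ref{main} in Section 3. Its proof rests on the conormal regularity shown in Section 4 and on the analysis of conormal symbols in Section 5. Section 6 treats variational problems, including natural boundary conditions and strata of codimension two, and Section 7 treats non-linear equations. We consider differential operators throughout. General pseudo-differential trace and potential conditions along the strata are not covered.

\section{Corner-degenerate operators on a stretched manifold}

Let $\M$ be a compact manifold with corners. Its connected boundary hypersurfaces $H$, called faces, are assumed to be embedded, and we fix defining functions $r_H$. For a tuple $\gamma=(\gamma_H)$ of real weights we put $\rho^\gamma:=\prod_Hr_H^{\gamma_H}$. Real numbers are identified with constant tuples, and $\rho:=\rho^1$. Let $\Vb$ be the space of smooth vector fields tangent to all faces, and $\Db$ the algebra of totally characteristic operators generated by $\Vb$ and $C^\infty(\M)$. We write $\N=\{0,1,2,\dots\}$.

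\begin{Def}\label{stretched}
A stretched manifold of order $0$ is a closed manifold, with the space $\V$ of all its vector fields. A stretched manifold of order $\le k$ is a compact manifold with corners $\M$, with a $C^\infty(\M)$-module $\V=\V(\M)$ of vector fields that contains all fields with compact support in the interior and has the following property. Every boundary point lies in the part $\{r=0\}$ of a \emph{wedge chart}
\[
\Omega\times[0,\varepsilon)\times\X\ni(y,r,\cdot),\qquad \Omega\subseteq\R^q\ \text{open and connected},\quad q\ge0,
\]
where $\X$ is a connected stretched manifold of order $\le k-1$, and in this chart $\V$ is spanned by
\begin{equation}\label{fields}
\rx\, r\partial_r,\qquad \rx\, r\partial_y,\qquad \V(\X).
\end{equation}
Here $\rx$ is the function $\rho$ of $\X$; it is $1$ if $\X$ is closed.
\end{Def}

The singular space $M$ arises by collapsing the sets $\{y\}\times\{0\}\times\X$ to points. The definition covers the corner manifolds of \cite{SW}, \cite{S09}, with transition maps independent of the axial variables near zero, and the resolutions of smoothly stratified spaces in \cite{ALMP1}. The base $\X$ may be a point, which is the case of an ordinary boundary.

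Inserting a wedge chart of $\X$ and repeating this, we obtain \emph{iterated wedge charts}
\begin{equation}\label{iterated}
U\times[0,\varepsilon)\times\X\ni(\y,r,\cdot),\qquad \y=\y_j=(y_1,r_1,\dots,r_{j-1},y_j),\quad r=r_j,
\end{equation}
where $j\ge1$ and $\X$ now denotes the $j$-th base. We call $\y\in U$ an edge point. Note that $U$ includes the points where some of $r_1,\dots,r_{j-1}$ vanish. In such a chart $H$ always denotes the face $\{r=0\}$, and $\gamma$ induces a weight on $\X$ that we again call $\gamma$. The module $\V$ is spanned there by $\rx r\partial_r$, $\V(\X)$, and fields $\rx rW$ with certain $W\in\Vb(U)$.

For a given boundary point the iteration ends after $l\le k$ steps in the interior of the last base, where we choose coordinates $x$. This gives a \emph{corner chart} $(y_1,r_1,\dots,y_l,r_l,x)$ in which the point has $r_1=\dots=r_l=0$, and in which
\begin{equation}\label{frame}
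r_j\cdots r_l\,\partial_{y_j},\qquad r_j\cdots r_l\,\partial_{r_j}\quad(1\le j\le l),\qquad\partial_x
\end{equation}
is a frame of $\V$. Hence $\V$ is a Lie algebra, and
\begin{equation}\label{incl}
\rho\Vb\subseteq\V\subseteq\Vb .
\end{equation}
Let $\DV^m$ be the space of (possibly rectangular) matrices of operators spanned over $C^\infty(\M)$ by products of at most $m$ elements of $\V$. The corner-degenerate operators of \cite{S09} are the elements of $\rho^{-m}\DV^m$. We drop the factor $\rho^{-m}$, since it can be moved to the right hand side of an equation.

\begin{Lem}\label{normaliser}
Let $\mathcal N:=\{T\in\Vb:[T,\V]\subseteq\V\}$.
\begin{itemize}
\item[\textup{(i)}] On a compact subset of an iterated wedge chart each of the fields $\partial_{y_i}$, $r_i\partial_{r_i}$ agrees with an element of $\mathcal N$. In a corner chart this also holds for $\partial_x$. In particular, $\mathcal N$ spans $\Vb$ over $C^\infty(\M)$.
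\item[\textup{(ii)}] Let $e^{tT}$ be the pull back under the flow of $T\in\mathcal N$. Then conjugation with $e^{tT}$ preserves $\V$ and $\DV^m$, and the coefficients of the conjugated operators are smooth on $\R_t\times\M$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Fields with compact support in the interior belong to $\mathcal N$. In a wedge chart let $T$ be $\partial_y$, $r\partial_r$, or an element of $\mathcal N(\X)$. Since $T\rx/\rx$ is smooth, the commutators of $T$ with the fields \eqref{fields} are combinations of those fields. For $\chi\in C_0^\infty(\Omega\times[0,\varepsilon))$ we see from \eqref{fields} that
\begin{equation}\label{cutoff}
V\chi\in\rho\, C^\infty(\M)\qquad\text{for all }V\in\V .
\end{equation}
By \eqref{incl} it follows that $[\chi T,V]=\chi[T,V]-(V\chi)T\in\V$. Thus $\chi T\in\mathcal N$, and (i) follows by induction on $k$.

(ii) Let $V_1,\dots,V_p$ generate $\V$, and write $[T,V_i]=\sum c_{ij}V_j$. The fields $V_i(t)=e^{tT}V_ie^{-tT}$ satisfy $\partial_tV_i(t)=\sum(e^{tT}c_{ij})V_j(t)$. At each point this is a linear system of ordinary differential equations. Its fundamental matrix $(C_{ij})$ is smooth on $\R\times\M$, and $V_i(t)=\sum C_{ij}(t,\cdot)V_j$.
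\end{proof}

Fix a density $\mu$ that is a smooth positive multiple of $dy\,dx\prod dr_j/r_j$ in corner charts. We set
\[
H^{0,\gamma}:=\rho^\gamma L^2(\M,\mu),\qquad H^{m,\gamma}:=\{u:Du\in H^{0,\gamma}\text{ for all }D\in\DV^m\},
\]
with Hilbert norms $\|\cdot\|_{m,\gamma}$ formed by means of finitely many generators. With this normalisation $r^z$ has weight $\gamma_H$ near $H$ exactly when $\re z>\gamma_H$. The functions in $C_0^\infty(\operatorname{int}\M)$ are dense. For $m\ge1$ multiplication by $\rho$ is a compact operator $H^{m,\gamma}\to H^{m-1,\gamma}$, by Rellich's theorem and because $\rho$ vanishes on the boundary.

Replacing $\V$ by $\Vb$ we obtain spaces $\Hb^{s,\gamma}$. In the variables $(y,\log r,x)$ they are the standard Sobolev spaces with exponential weights. Thus they are defined for all real $s\ge0$ and form a complex interpolation scale. Their intersection over $s$ is denoted by $\Hb^{\infty,\gamma}$.

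\begin{Def}\label{ell}
An operator $A\in\DV^m$, $m\ge1$, is called \emph{left elliptic} for the weight $\gamma$ if $A:H^{m,\gamma}\to H^{0,\gamma}$ has finite-dimensional kernel and closed range. By Peetre's lemma this is equivalent to
\begin{equation}\label{apriori}
\|u\|_{m,\gamma}\le C\big(\|Au\|_{0,\gamma}+\|\rho u\|_{m-1,\gamma}\big),\qquad u\in H^{m,\gamma}.
\end{equation}
\end{Def}

In an iterated wedge chart we have
\begin{equation}\label{split}
A=h(\y,r\partial_r)+rA',\qquad h(\y,z)=\sum_{i=0}^ma_i(\y)\rx^i z^i,
\end{equation}
where $a_i\in C^\infty(U,\DV^{m-i}(\X))$, and $A'$ is a totally characteristic operator in $(\y,r)$ with smooth $\DV^m(\X)$-valued coefficients. The family $h$ is the \emph{conormal symbol}, and
\[
\Sigma(\y):=\{z\in\C:\ h(\y,z):H^{m,\gamma}(\X)\to H^{0,\gamma}(\X)\text{ is not injective}\}
\]
is the \emph{conormal spectrum}. Our $z$ corresponds to $r^z$, so its sign is opposite to that in \cite{SW}. Since $h(\y,z)$ is the restriction of $r^{-z}Ar^z$ to $\{\y\}\times\{0\}\times\X$, the spectrum does not depend on the choice of $r$. We also use the parameter-dependent norms
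\[
\|v\|^2_{(z)}:=\sum_{i=0}^m|z|^{2i}\|\rx^iv\|^2_{H^{m-i,\gamma}(\X)} .
\]

Let us relate Definition \ref{ell} to the principal symbolic hierarchy. In a wedge chart
\[
A=\sum_{i+|\alpha|\le m}a_{i\alpha}(y,r)\rx^{i+|\alpha|}r^{|\alpha|}(r\partial_r)^iD_y^\alpha
\]
with smooth $\DV^{m-i-|\alpha|}(\X)$-valued coefficients. The edge symbol $\sigma_\wedge(A)(y,\eta)$ is obtained by putting $r=0$ in $a_{i\alpha}$ and replacing $D_y$ by $\eta$. It maps $\mathcal K^{m,\gamma}$ to $\mathcal K^{0,\gamma}$, where
\[
\|v\|^2_{\mathcal K^{m,\gamma}}:=\sum_{i+i'\le m}\int_0^\infty\|\rx^{i+i'}r^{i'}(r\partial_r)^iv\|^2_{H^{m-i-i',\gamma}(\X)}\,r^{-2\gamma_H}\frac{dr}r .
\]
The weight at $r=\infty$ is chosen here so as to be compatible with dilations. The following statement is of a standard kind. It applies in particular when the symbols are bijective.

\begin{Prop}\label{symbols}
Let the principal symbol $\sigma_0(A)$ be injective over the interior. Assume that in every wedge chart with $q>0$ the operators $\sigma_\wedge(A)(y,\eta)$, $\eta\ne0$, are injective with closed range, and that in every wedge chart with $q=0$ we have $\|v\|_{(z)}\le C\|h(z)v\|_{H^{0,\gamma}(\X)}$ for $\re z=\gamma_H$. Then $A$ is left elliptic for $\gamma$.
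\end{Prop}

\begin{proof}
Freeze the $a_{i\alpha}$ at $(y^0,0)$ and call the resulting operator $A_0$. For $q>0$ the lower bound of the edge symbol is uniform on $|\eta|=1$. A dilation in $r$ and Plancherel's theorem in $y$ give $\|u\|_{m,\gamma}\le C\|A_0u\|_{0,\gamma}$. For $q=0$ this follows by the Mellin transform. The coefficients of $A-A_0$ are small near $\{y^0\}\times\{0\}\times\X$, so the estimate holds for $A$ and all $u$ supported close to that set. Now choose finitely many $\chi_\nu\ge0$ with positive sum, each of which is either a function of $(y,r)$ supported in such a neighbourhood or has compact support in the interior. By \eqref{cutoff} we have $[A,\chi_\nu]\in\DV^{m-1}\rho$. Adding the estimates for the $\chi_\nu u$ yields \eqref{apriori}.
\end{proof}

\begin{Rem}
Operators between vector bundles are included. Embed the bundles into trivial ones, let $\pi$ be a smooth projection onto the source bundle, and let $D_i$ generate $\DV^m$. If $A$ is left elliptic, so is $u\mapsto(A\pi u,(D_i(1-\pi)u)_i)$, and the conormal spectra are the same.
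\end{Rem}

\section{Weighted spaces with iterated asymptotics}

An \emph{asymptotic type} $\PP$ assigns to every edge point $\y$ of every iterated wedge chart a set $\PP(\y)\subset\C$ with $\PP(\y)+1\subseteq\PP(\y)$ that meets each half-plane $\{\re z\le c\}$ in a finite set. No continuity in $\y$ is required. Given an edge point $\y^0$ and a set $\Pi\subset\C$, by a \emph{$\Pi$-polynomial} we mean a monic polynomial $P(\y,z)$ in $z$, with scalar coefficients that are smooth near $\y^0$, such that all zeros of $P(\y^0,\cdot)$ lie in $\Pi$.

\begin{Def}\label{as}
\begin{itemize}
\item[(i)] $\A^\gamma$ is the space of all $u\in C^\infty(\operatorname{int}\M)$ for which there is a $\delta>0$ such that $|Du|\le C_D\rho^{\gamma+\delta}$ for all $D\in\Db$. By Sobolev's embedding theorem, $\A^\gamma=\bigcup_{\delta>0}\Hb^{\infty,\gamma+\delta}$.
\item[(ii)] $\A^\gamma_\PP$ is the space of all $u\in\A^\gamma$ with the following property. For every chart \eqref{iterated}, every $\y^0\in U$ and every $N$ there is a $\PP(\y^0)$-polynomial $P$ such that
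\begin{equation}\label{annih}
|D\,P(\y,r\partial_r)u|\le C_D\,r^N\rho^\gamma\qquad\text{for all }D\in\Db
\end{equation}
in a neighbourhood of $\{\y^0\}\times\{0\}\times\X$.
\end{itemize}
\end{Def}

Polyhomogeneous elements of $\A^\gamma$ satisfy (ii) with constant polynomials. If $u\in\A^\gamma_\PP$ and $\y\in\operatorname{int}U$ is fixed, then \eqref{annih} is an ordinary differential equation of Euler type, and its solution gives the pointwise discrete asymptotics
\begin{equation}\label{pointwise}
u(\y,r,\cdot)\sim\sum_{z\in\PP(\y)}\ \sum_{p=0}^{p(\y,z)}u_{z,p}(\y,\cdot)\,r^z\log^pr\qquad\text{as }r\to0 .
\end{equation}
The individual coefficients may be singular in $\y$. The uniform statement is Theorem \ref{expansion} below.

We shall need a vector-valued version. Fix a chart \eqref{iterated} and $\y^0\in U$, and let $\kappa(\y)$ be the product of the powers of $r_1,\dots,r_{j-1}$ occurring in $\rho^\gamma$. For a Hilbert space $E$ let $\G^\beta(E)$ consist of the germs at $(\y^0,0)$ of smooth $E$-valued functions $w$ on the interior of $U\times[0,\varepsilon)$ such that
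\[
\|Dw(\y,r)\|_E\le C_D\,\kappa(\y)r^\beta
\]
for all totally characteristic operators $D$ in $(\y,r)$, in a neighbourhood independent of $D$. For $\Pi\subset\C$ with $\Pi+1\subseteq\Pi$ let $\G^\beta_\Pi(E)$ be the set of those $w\in\bigcup_{\beta'}\G^{\beta'}(E)$ for which $P(\y,r\partial_r)w\in\G^\beta(E)$ with some $\Pi$-polynomial $P$. In particular, $\G^\beta(E)\subseteq\G^\beta_\Pi(E)$.

\begin{Lem}\label{closure}
$\G^\beta_\Pi(E)$ is a vector space, and $r\G^\beta_\Pi(E)\subseteq\G^{\beta+1}_{\Pi+1}(E)$. Totally characteristic operators with smooth $\mathcal L(E,F)$-valued coefficients map $\G^\beta_\Pi(E)$ to $\G^\beta_\Pi(F)$. Likewise, $\A^\gamma_\PP$ is a vector space that is invariant under $\Db$.
\end{Lem}

\begin{proof}
The operators $P=P(\y,r\partial_r)$ commute with each other, so for a sum we may take the product of the polynomials. Next, $P(\y,r\partial_r-1)\,rw=rPw$. The field $r\partial_r$ commutes with $P$. For $W\in\Vb(U)$ let $P_W$ be obtained by applying $W$ to the coefficients of $P$. Then
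\[
P^2Ww=PW(Pw)-P_W(Pw).
\]
Finally, expand a coefficient as $a(\y,r)=\sum_{i<L}r^ia_i(\y)+r^La_L(\y,r)$. The $a_i(\y)$ commute with $P$, and $r^La_Lw\in\G^\beta(F)$ for large $L$. The same arguments apply to $\A^\gamma_\PP$, because functions of $\y$ and the variables on $\X$, as well as vector fields on $\X$, commute with $P$.
\end{proof}

By a \emph{logarithmic cube} we mean a cube $Q$ of a fixed small size in the variables $(y,\log r,x)$. On such cubes each function $\rho^\gamma$ is uniformly comparable to a constant. For $n\in\N$ and $0<\theta<1$ there is an $n'$ such that the classical interpolation inequality
\begin{equation}\label{interp}
\|w\|_{C^n(Q)}\le C\|w\|_{L^2(Q)}^\theta\|w\|_{C^{n'}(Q)}^{1-\theta}
\end{equation}
holds. By composing with linear functionals it extends to vector-valued $w$.

\begin{Lem}\label{transfer}
Let $u\in\A^\gamma$. Then the germs of $u$ belong to $\G^{\gamma_H}(H^{m,\gamma}(\X))$ for all $m$. Moreover, $u\in\A^\gamma_\PP$ if and only if its germ belongs to $\G^\beta_{\PP(\y^0)}(H^{0,\gamma}(\X))$ for all charts, all $\y^0$ and all $\beta$.
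\end{Lem}

\begin{proof}
The first assertion holds because $\rx^\delta\in H^{0,0}(\X)$ for $\delta>0$. The geometric mean of \eqref{annih} and the estimate in Definition \ref{as} (i) is $|DPu|\le Cr^{N/2}\rho^{\gamma+\delta/2}$, and this implies $Pu\in\G^{\gamma_H+N/2}(H^{0,\gamma}(\X))$. Conversely, if $Pu\in\G^\beta(H^{0,\gamma}(\X))$, then $\|Pu\|_{L^2(Q)}\le Cr^{\beta-\gamma_H}\rho^\gamma$ on logarithmic cubes. All derivatives of $Pu$ on $Q$ are $O(\rho^\gamma)$. Hence \eqref{interp} gives \eqref{annih} with $N=(\beta-\gamma_H)/2$.
\end{proof}

Definition \ref{as} refers to one face at a time. We now show that it entails joint expansions. In a corner chart, for $J\subseteq\{1,\dots,l\}$, let $\mathcal C^N_J$ be the space of functions all of whose derivatives with respect to
\[
\partial_y,\quad\partial_x,\quad\partial_{r_j}\ (j\in J),\quad r_j\partial_{r_j}\ (j\notin J)
\]
are $O(\prod_{j\notin J}r_j^N)$. Such functions are of class $C^{N-1}$ up to the corner, and for $J=\{1,\dots,l\}$ they are smooth.

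\begin{Thm}\label{expansion}
Let $u\in\A^\gamma_\PP$ and $N\ge1$. Consider a boundary point with its corner chart and the corresponding edge points $\y^0_1,\dots,\y^0_l$. Then there are $\PP(\y^0_j)$-polynomials $P_j$, of degrees $d_j$, such that near this point
\begin{equation}\label{joint}
u=\sum_{J\subseteq\{1,\dots,l\}}\ \sum_{\substack{\nu=(\nu_j)_{j\in J}\\0\le\nu_j<d_j}}c_{J,\nu}\prod_{j\in J}e_{j,\nu_j}(\y_j,r_j),\qquad c_{J,\nu}\in\mathcal C^N_J .
\end{equation}
Here
\[
e_{j,n}(\y_j,r):=\frac1{2\pi i}\oint\frac{r^zz^n}{P_j(\y_j,z)}\,dz,
\]
with a contour surrounding all zeros of $P_j(\y_j,\cdot)$.
\end{Thm}

\begin{proof}
We may assume $r_j<1$ in the chart. Choose $L$ with $\gamma_H+L/l\ge N+1$ for all $H$. Let $g_{l+1}:=\chi_0u$, where $\chi_0$ has compact support in the chart and equals $1$ near the given point. We construct $g_l,\dots,g_1\in\A^\gamma_\PP$ in this order. Given $g_{j+1}$, take a polynomial $P_j$ for which \eqref{annih} holds for $g_{j+1}$ at $\y_j^0$ with exponent $L$. Choose $\beta_j\in(N,N+1)$ different from the real parts of the zeros of $P_j(\y^0_j,\cdot)$. Modify the coefficients outside a small neighbourhood of $\y_j^0$ so that they are defined for all $\y_j$, are constant outside a compact set, and all zeros keep a positive distance from the line $\re z=\beta_j$. With $\chi_j(\y_j)$ equal to $1$ near $\y^0_j$ and of sufficiently small support, put
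\[
g_j:=\chi_j(\y_j)P_j(\y_j,r_j\partial_{r_j})g_{j+1}.
\]
Then $g_j\in\A^\gamma_\PP$ by Lemma \ref{closure}, and $|Dg_j|\le C_Dr_j^L\rho^\gamma$ in the whole chart for all $D\in\Db$. This estimate is inherited by $g_{j-1},\dots,g_1$. Taking the geometric mean over $j$ we obtain
\begin{equation}\label{flat}
|Dg_1|\le C_D(r_1\cdots r_l)^{N+1}.
\end{equation}
Since $\y_j$ does not contain $r_j,\dots,r_l$, the function $\chi_j$ commutes with $P_j,\dots,P_l$. Thus $g_1=P_1\cdots P_l\tilde u$ with $\tilde u=\chi_0\chi_1\cdots\chi_lu$. Consequently $\tilde u=R_l\cdots R_1g_1$, where
\[
R_jc(r_j):=-\int_{r_j}^\infty e_{j,0}(\y_j,r_j/s)\,c(s)\frac{ds}s
\]
is the unique solution of $P_jw=c$ that vanishes for large $r_j$. (If $P_j=1$, then $R_j$ is the identity and the corresponding step below is omitted.)

Let $\mathcal C_J\subseteq\mathcal C^N_J$ be defined with the bound $\prod_{j\notin J}r_j^{\beta_j}$. By \eqref{flat} we have $g_1\in\mathcal C_\emptyset$. The operator $R_j$ commutes with the factors $e_{i,n}$, $i<j$, and preserves bounds on the support in $r_{j+1},\dots,r_l$. It therefore suffices to show the following: if $J\subseteq\{1,\dots,j-1\}$ and $c\in\mathcal C_J$ vanishes for $r_j\ge1$, then
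\begin{equation}\label{onestep}
R_jc=c'+\sum_{n<d_j}e_{j,n}c_n\qquad\text{with }c'\in\mathcal C_J,\quad c_n\in\mathcal C_{J\cup\{j\}} .
\end{equation}
Split $e_{j,0}=e^-+e^+$ into the contributions of the zeros to the left and to the right of $\re z=\beta_j$. There is a $\delta>0$ such that $e^-(\y_j,t)=O(t^{\beta_j-\delta})$ for $t\ge1$ and $e^+(\y_j,t)=O(t^{\beta_j+\delta})$ for $t\le1$, together with all derivatives with respect to $\partial_{\y_j}$ and $t\partial_t$. Hence
\[
c'(r_j):=\int_1^\infty e^-(\y_j,t)\,c(r_j/t)\frac{dt}t-\int_0^1e^+(\y_j,t)\,c(r_j/t)\frac{dt}t
\]
belongs to $\mathcal C_J$. The difference
\[
R_jc-c'=-\int_0^\infty e^-(\y_j,r_j/s)\,c(s)\frac{ds}s
\]
is annihilated by $P_j$, and its Cauchy data at $r_j=1$ belong to $\mathcal C_{J\cup\{j\}}$. The matrix $\big((r\partial_r)^{n'}e_{j,n}|_{r=1}\big)_{n,n'<d_j}$ is smooth in $\y_j$. Its entries are $0$ for $n+n'<d_j-1$ and $1$ for $n+n'=d_j-1$, so its determinant is $\pm1$. Thus the $e_{j,n}$ form a fundamental system, and \eqref{onestep} follows.
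\end{proof}

\begin{Cor}\label{phg}
Assume that for each face $H$ the sets $\PP(\y)$ are contained in a fixed set $\Pi_H\supseteq\Pi_H+1$ that is finite in every left half-plane. Then every $u\in\A^\gamma_\PP$ is polyhomogeneous. That is, \eqref{joint} holds for every $N$ with functions $r_j^z\log^pr_j$, $z\in\Pi_H$, $H=\{r_j=0\}$, in place of the $e_{j,n}$.
\end{Cor}

\begin{proof}
It suffices to show that \eqref{annih} can be achieved with $\Pi_H$-polynomials independent of $\y$. Let $P$, of degree $d$, satisfy \eqref{annih}. Let $\hat u(\y,z,\cdot)=\int r^{-z}\omega(r)u\,dr/r$ for a cut-off function $\omega$ with small support. Then $P\hat u$ is holomorphic for $\re z<\gamma_H+N$ and rapidly decreasing in vertical strips. For every interior $\y$ near $\y^0$ the poles of $\hat u$ in this half-plane have order at most $d$, and by \eqref{pointwise} they lie in $\Pi_H$. Put $\tilde P(z):=\prod(z-\zeta)^d$, the product being taken over all $\zeta\in\Pi_H$ with $\re\zeta<\gamma_H+N$. Then $\tilde P\hat u=(\tilde P/P)P\hat u$ is holomorphic there. In its inverse Mellin transform we shift the contour to a line $\re z=\gamma_H+N'$, $N-1<N'<N$, free of zeros of $P(\y^0,\cdot)$. This gives $|\tilde P(r\partial_r)u|\le Cr^{N'}\rho^\gamma$ for $\y$ near $\y^0$. By \eqref{interp} we obtain \eqref{annih} for $\tilde P$ with exponent $N'/2$.
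\end{proof}

\section{Elliptic regularity with asymptotics}

We can now formulate the main result.

\begin{Thm}\label{main}
Let $\M$ be a stretched manifold of arbitrary order, and let $A\in\DV^m$ be left elliptic for the weight $\gamma$. For every asymptotic type $\QQ$ the sets
\begin{equation}\label{type}
\PP(\y):=\QQ(\y)\cup\{z+n:\ z\in\Sigma(\y),\ \re z>\gamma_H,\ n\in\N\}
\end{equation}
form an asymptotic type, and
\[
u\in H^{m,\gamma},\quad Au\in\A^\gamma_\QQ\qquad\Longrightarrow\qquad u\in\A^\gamma_\PP .
\]
In particular, $u$ has the expansion \eqref{pointwise} at every point of every stratum and the joint expansion \eqref{joint} at every corner.
\end{Thm}

\begin{proof}
Put $f:=Au$. For small $\delta>0$ we have $f\in\Hb^{\infty,\gamma+\delta}$. Proposition \ref{conormal} below gives $u\in\Hb^{\infty,\gamma+\delta}$, so $u\in\A^\gamma$.

Fix an iterated wedge chart and an edge point $\y^0$. Set $E:=H^{m,\gamma}(\X)$, $F:=H^{0,\gamma}(\X)$ and $\Pi:=\PP(\y^0)$. By Proposition \ref{pencil} the conormal symbol $h$ is admissible, and $\Sigma(\y^0)$ does not meet the line $\re z=\gamma_H$. By Lemma \ref{left} the set $\Sigma(\y^0)$ is finite in every vertical strip. Thus $\PP$ is an asymptotic type.

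According to Lemma \ref{transfer} we have $u\in\G^{\gamma_H}(E)$, and $f\in\G^\beta_\Pi(F)$ for all $\beta$. Suppose that $u\in\G^\beta_\Pi(E)$ for some $\beta$; this is true for $\beta=\gamma_H$. Then \eqref{split} and Lemma \ref{closure} yield
\[
h(\y,r\partial_r)u=f-rA'u\in\G^{\beta+1}_\Pi(F).
\]
Proposition \ref{mellin} below shows that $u\in\G^{\beta+1/2}_\Pi(E)$. By induction $u\in\G^\beta_\Pi(E)$ for all $\beta$, and Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{Cor}
Let $A$ be left elliptic for $\gamma$.
\begin{itemize}
\item[\textup{(i)}] If $\Sigma(\y)$ is constant along each face, then every $u\in H^{m,\gamma}$ with polyhomogeneous $Au\in\A^\gamma$ is polyhomogeneous.
\item[\textup{(ii)}] If $A:H^{m,\gamma}\to H^{0,\gamma}$ is a Fredholm operator, then $A$ acts in $\bigcup_\PP\A^\gamma_\PP$ with the same kernel and with a cokernel of the same dimension.
\end{itemize}
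\end{Cor}

\begin{proof}
For (i) use Corollary \ref{phg}. For (ii) choose a complement of the range in $C_0^\infty(\operatorname{int}\M)$ and apply Theorem \ref{main}.
\end{proof}

\begin{Rem}
\begin{itemize}
\item[(i)] The proof uses \eqref{annih} for $f$ only in the chart in which it is concluded for $u$. The polynomials for $u$ are products of integer shifts of those for $f$ and of the polynomials $p$ in Lemma \ref{left}. If $h(\y^0,z)$ is bijective for one $z$, the zeros of $p(\y,\cdot)$ belong to $\Sigma(\y)$ for all nearby $\y$, and not only for $\y=\y^0$.
\item[(ii)] Ellipticity of $\sigma_0$ up to the boundary would not be sufficient. On the unit disc take $A=\rho^2\Delta$ and $\gamma<0$. The Poisson integral of a step function lies in $H^{2,\gamma}$, but for no $\gamma'$ in $\A^{\gamma'}$.
\end{itemize}
\end{Rem}

\section{Regularity along the strata}

\begin{Prop}\label{conormal}
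Let $A\in\DV^m$ be left elliptic for $\gamma$, and let $u\in H^{m,\gamma}$.
\begin{itemize}
\item[\textup{(i)}] For all sufficiently small $\delta>0$ the operator $A$ is left elliptic for $\gamma+\delta$, and $Au\in H^{0,\gamma+\delta}$ implies $u\in H^{m,\gamma+\delta}$.
\item[\textup{(ii)}] If $s\ge0$ and $Au\in\Hb^{s,\gamma}$, then $Du\in\Hb^{s,\gamma}$ for all $D\in\DV^m$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) Let $\phi:=(\rho+\varepsilon)^{-\delta}$, $0\le\varepsilon\le1$, $0<\delta\le1$. For $V\in\Vb$ the function $V\phi/\phi$ and its totally characteristic derivatives are $O(\delta)$, uniformly in $\varepsilon$. Hence $\phi A\phi^{-1}-A:H^{m,\gamma}\to H^{0,\gamma}$ has norm $O(\delta)$. For small $\delta$ the estimate \eqref{apriori} therefore gives
\[
\|\phi u\|_{m,\gamma}\le C\big(\|\phi Au\|_{0,\gamma}+\|\rho\phi u\|_{m-1,\gamma}\big)
\]
whenever $\phi u\in H^{m,\gamma}$, with $C$ independent of $\varepsilon$. The case $\varepsilon=0$ is the first assertion. The second follows for $\varepsilon\to0$, since $\rho\phi$ is a uniformly bounded multiplier of $H^{m-1,\gamma}$.

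(ii) Write $E=H^{m,\gamma}$, and let $L$ denote $H^{0,\gamma}$ with the appropriate number of components. Let $D_i$ generate $\DV^{m-1}$, and put
\[
Bu:=\big(Au,(D_i\rho u)_i\big).
\]
Then $B\in\DV^m$, and $B:E\to L$ is bounded from below by \eqref{apriori}. Define $G:L\to E$ by
\[
(BGg,Bv)_L=(g,Bv)_L\qquad\text{for all }v\in E.
\]
Clearly $GB=1$.

Take $T_1,\dots,T_n\in\mathcal N$ and set $\Phi_t:=e^{t_1T_1}\cdots e^{t_nT_n}$, $t\in\R^n$. The flows multiply each $r_H$ and $\mu$ by smooth positive factors. Hence $(\Phi_t^{-1}g,\Phi_t^{-1}g')_L=(J_tg,g')_L$ with a smooth positive function $J_t$ on $\R^n\times\M$. By Lemma \ref{normaliser} (ii) the $\Phi_t$ are isomorphisms of $E$, and $B_t:=\Phi_tB\Phi_t^{-1}$ is a smooth function of $t$ in the norm of $\mathcal L(E,L)$. The definition of $G$ shows that
\[
G_t:=\Phi_tG\Phi_t^{-1}=(B_t^*J_tB_t)^{-1}B_t^*J_t,
\]
so $G_t$ is smooth in the norm of $\mathcal L(L,E)$.

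If $g\in\Hb^{n,\gamma}$, then $t\mapsto\Phi_tg$ is of class $C^n$ with values in $L$. Therefore $\Phi_tGg=G_t\Phi_tg$ is of class $C^n$ with values in $E$. Differentiation at $t=0$ gives $T_1\cdots T_nGg\in E$, and likewise for fewer factors. Now $[\mathcal N,\DV^m]\subseteq\DV^m$, and $\mathcal N$ spans $\Vb$. It follows that $DG$ maps $\Hb^{n,\gamma}$ into itself for every $D\in\DV^m$. By the closed graph theorem and interpolation, $DG$ is bounded in $\Hb^{s,\gamma}$ for all real $s\ge0$.

Suppose that $Du\in\Hb^{s',\gamma}$ for all $D\in\DV^m$, which is true for $s'=0$. By \eqref{incl} we have $TD_i\rho\in\DV^m$ for every $T\in\Vb$. Hence $D_i\rho u\in\Hb^{s'+1,\gamma}$, and $Du=DG(Bu)$ belongs to $\Hb^{\min\{s,s'+1\},\gamma}$. Finitely many such steps prove the assertion.
\end{proof}

\section{Inversion of conormal symbols}

Let $E$, $F$ be Hilbert spaces, and let $h(\y,z)$ be a polynomial in $z$ with coefficients in $C^\infty(U,\mathcal L(E,F))$. We call $h$ \emph{admissible} if every $h(\y,z)$ has finite-dimensional kernel and closed range, and if for every compact $K\subset U$ and every $c>0$ there are $C$, $R$ such that
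\begin{equation}\label{adm}
\|v\|_E\le C\|h(\y,z)v\|_F\qquad\text{for }\y\in K,\ |\re z|\le c,\ |\im z|\ge R .
\end{equation}
Recall that $K$ may contain boundary points of $U$, which correspond to deeper strata.

\begin{Prop}\label{pencil}
If $A$ is left elliptic for $\gamma$, then in every iterated wedge chart its conormal symbol is admissible for $E=H^{m,\gamma}(\X)$, $F=H^{0,\gamma}(\X)$. It is injective on the line $\re z=\gamma_H$.
\end{Prop}

\begin{proof}
Let $K'\subset U$ be a compact neighbourhood of $K$. On $K'\times[0,\varepsilon/2]\times\X$ we may compute $\|\cdot\|_{0,\gamma}$, up to equivalence, as the $L^2$-norm of $F$-valued functions for a measure $r^{-2\gamma_H}(dr/r)\,d\lambda(\y)$. Let $\re z=\gamma_H$, $v\in E$, and let $\psi\in C_0^\infty(\operatorname{int}U)$ be supported in $K'$. Choose $\varphi\in C_0^\infty((-2,-1))$ with $\|\varphi\|_{L^2}=1$, and put
\begin{equation}\label{test}
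u_n:=\psi(\y)\,n^{-1/2}\varphi(n^{-1}\log r)\,r^zv .
\end{equation}
Let $D\in\DV^m$ have the conormal symbol $h_D$. We have $r\le e^{-n}$ on the support of $u_n$, and each derivative $r\partial_r$ falling on $\varphi$ gives a factor $1/n$. Hence \eqref{split} implies
\[
\lim_{n\to\infty}\|Du_n\|_{0,\gamma}^2=\int|\psi(\y)|^2\|h_D(\y,z)v\|_F^2\,d\lambda(\y).
\]
In particular, $\|\rho u_n\|_{m-1,\gamma}\to0$. We apply this to $A$ and to the operators $D'\rx^i(r\partial_r)^i$, $D'\in\DV^{m-i}(\X)$. Then \eqref{apriori} gives
\[
\|v\|^2_{(z)}\int|\psi|^2d\lambda\le C\int|\psi|^2\|h(\y,z)v\|_F^2\,d\lambda
\]
with $C$ independent of $\psi$, $v$, $z$. Concentrating $\psi$ at a point, and passing to the boundary of $U$ by continuity, we obtain
\begin{equation}\label{line}
\|v\|_{(z)}\le C\|h(\y,z)v\|_F,\qquad\y\in K,\quad\re z=\gamma_H .
\end{equation}
For real $t$ in a bounded set and $|z|\ge1$ the form of $h$ in \eqref{split} shows that
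\[
\|(h(\y,z+t)-h(\y,z))v\|_F\le C|z|^{-1}\|v\|_{(z)} .
\]
Together with \eqref{line} this proves \eqref{adm}. Finally, $\rx^i:H^{m,\gamma}(\X)\to H^{m-i,\gamma}(\X)$ is compact for $i\ge1$. Thus every $h(\y,z')$ is a compact perturbation of an operator satisfying \eqref{line}, so it has finite-dimensional kernel and closed range.
\end{proof}

The next lemma is a one-sided version, with parameters, of the familiar reduction of holomorphic Fredholm families to finite dimensions, cf.\ \cite{GS}, \cite{KM}.

\begin{Lem}\label{left}
Let $h$ be admissible and $\y^0\in U$. The set $\Sigma(\y^0)$ of points where $h(\y^0,\cdot)$ is not injective is finite in every vertical strip. For every $z^0\in\C$ there are a monic polynomial $p(\y,z)$ with smooth coefficients and a family $\ell(\y,z)\in\mathcal L(F,E)$, smooth near $(\y^0,z^0)$ and holomorphic in $z$, such that
\[
\ell(\y,z)h(\y,z)=p(\y,z)\,\mathrm{id}_E,\qquad p(\y^0,z)=(z-z^0)^d .
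\]
Here $d=0$ if $z^0\notin\Sigma(\y^0)$.
\end{Lem}

\begin{proof}
Decompose $E=E_0\oplus E_1$ and $F=F_0\oplus F_1$ orthogonally, where $E_0$ is the kernel and $F_1$ the range of $h(\y^0,z^0)$. Let $h_{ij}:E_j\to F_i$ be the blocks of $h$. Near $(\y^0,z^0)$ the block $h_{11}$ is invertible. With $S:=h_{00}-h_{01}h_{11}^{-1}h_{10}$ the equation $hv=g$ is equivalent to
\begin{equation}\label{schur}
Sv_0=g_0-h_{01}h_{11}^{-1}g_1,\qquad v_1=h_{11}^{-1}(g_1-h_{10}v_0).
\end{equation}
Since $\dim E_0<\infty$, the set $\Sigma(\y^0)$ is locally the common zero set of the holomorphic functions $\det(\Lambda S(\y^0,z))$, $\Lambda\in\mathcal L(F_0,E_0)$. So it is either discrete or all of $\C$, and \eqref{adm} shows that it is finite in strips.

In particular, there is a $\Lambda$ for which $\Delta(\y,z):=\det(\Lambda S(\y,z))$ does not vanish identically in $z$ at $\y=\y^0$. (If $E_0=0$, then $\Delta=1$.) Take a small circle around $z^0$ such that $\Delta(\y^0,\cdot)$ has no other zero in the closed disc. For $\y$ near $\y^0$ let $p(\y,\cdot)$ be the monic polynomial with the same zeros as $\Delta(\y,\cdot)$ in this disc. The power sums of these zeros are $(2\pi i)^{-1}\oint z^n\partial_z\Delta/\Delta\,dz$, so the coefficients of $p$ are smooth. By Cauchy's formula $p/\Delta$ is smooth, and holomorphic in $z$. Now apply $(p/\Delta)\operatorname{adj}(\Lambda S)\Lambda$ to the first equation in \eqref{schur}. This expresses $pv_0$, and then $pv_1$, in terms of $g$, and so defines $\ell$.
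\end{proof}

If $h(\y^0,z)$ is bijective for one $z$, then the index is zero for all $z$. In that case $\Lambda$ is an isomorphism, and the zeros of $p(\y,\cdot)$ are exactly the points of $\Sigma(\y)$ near $z^0$.

\begin{Prop}\label{mellin}
Let $h$ be admissible, $w\in\G^{\beta_0}(E)$, and assume that $\Pi$ contains all $z\in\Sigma(\y^0)$ with $\re z\ge\beta_0$. If $h(\y,r\partial_r)w\in\G^\beta_\Pi(F)$, then $w\in\G^{\beta'}_\Pi(E)$ for every $\beta'<\beta$.
\end{Prop}

\begin{proof}
We may assume $\beta_0<\beta'$. The operators $P(\y,r\partial_r)$ commute with $h(\y,r\partial_r)$. Hence, after replacing $w$ by $\omega(r)Pw$ with a suitable $\Pi$-polynomial $P$ and a cut-off function $\omega$, we may assume that $w$ has bounded support in $r$ and that $g:=h(\y,r\partial_r)w$ satisfies the estimates of $\G^\beta(F)$ for all $r$.

Choose $\alpha<\beta_0$ such that $\Sigma(\y^0)$ has no point with $\alpha\le\re z<\beta_0$. Choose $\beta''\in(\beta',\beta)$, and let $Z$ be the strip $\alpha\le\re z\le\beta''$. Let $p$ be the product of the polynomials of Lemma \ref{left} over all points of $\Sigma(\y^0)\cap Z$. It is a $\Pi$-polynomial. Cover $Z\cap\{|\im z|\le R\}$ by finitely many discs from that lemma. On the remaining part of $Z$ use \eqref{adm} and the case $d=0$. We find a neighbourhood of $\y^0$ in which
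\begin{equation}\label{pest}
|p(\y,z)|\,\|v\|_E\le C(1+|z|)^{\deg p}\|h(\y,z)v\|_F,\qquad z\in Z,
\end{equation}
and such that for each $\y$ in it the strip $Z$ is covered by discs $O\subset\{\re z<\beta\}$, with centres in $Z$, carrying holomorphic families $\ell_O$ with $\ell_Oh=p$.

Fix such a $\y$ in the interior of $U$. The Mellin transform $\hat w(z)=\int_0^\infty r^{-z}w\,dr/r$ is holomorphic for $\re z<\beta_0$, and $h\hat w=\hat g$ there. The function $\hat g$ is holomorphic for $\re z<\beta$, and integration by parts gives
\begin{equation}\label{decay}
\|\hat g(z)\|_F\le C_n\,\kappa(\y)(1+|z|)^{-n},\qquad z\in Z,\quad n\in\N .
\end{equation}
We claim that $p\hat w$ extends holomorphically to a neighbourhood of $Z$. Put $\phi_O:=\ell_O\hat g$, and call $O$ good if $h\phi_O=p\hat g$ on $O$. If $O$ meets $\{\re z<\beta_0\}$, then $\phi_O=p\hat w$ on the intersection, and $O$ is good by the identity theorem. If $O$ is good and meets $O'$, then
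\[
p\phi_O=\ell_{O'}h\phi_O=p\,\ell_{O'}\hat g=p\phi_{O'}\qquad\text{on }O\cap O'.
\]
Thus $\phi_O=\phi_{O'}$ there, and $O'$ is good as well. Since $Z$ is connected, all discs are good. The $\phi_O$ define the desired extension $\phi$, and $h\phi=p\hat g$.

By \eqref{pest} we have $\|\phi(z)\|_E\le C(1+|z|)^{\deg p}\|\hat g(z)\|_F$ off the zeros of $p$, and by continuity on all of $Z$. In view of \eqref{decay} we may shift the contour in the inversion formula:
\[
p(\y,r\partial_r)w=\frac1{2\pi i}\int_{\re z=\alpha}r^z\phi(z)\,dz=\frac1{2\pi i}\int_{\re z=\beta''}r^z\phi(z)\,dz .
\]
Hence $\|p(\y,r\partial_r)w\|_E\le C\kappa(\y)r^{\beta''}$, with $C$ independent of $\y$. On the other hand $p(\y,r\partial_r)w\in\G^{\beta_0}(E)$. The inequality \eqref{interp}, with $\theta$ close to $1$, gives $p(\y,r\partial_r)w\in\G^{\beta'}(E)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

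\section{Variational problems}

Some natural problems are not left elliptic for the weight of their energy space. For the Neumann problem the edge symbol has a kernel, and for the Laplacian at a stratum of codimension two the conormal spectrum meets the weight line. The preceding results nevertheless apply.

Let $n_H$ be the dimension of the base $\X$ belonging to the face $H$. In this section
\[
\gamma_H:=-\frac{n_H+1}2,\qquad\vartheta_H:=\gamma_H+1,\qquad d\mathrm v:=\rho^{-2\gamma}\mu,\qquad L^2:=L^2(d\mathrm v)=H^{0,\gamma}.
\]
Let $V_1,\dots,V_p$ generate $\V$, and put $X_0:=1$, $X_i:=\rho^{-1}V_i$. Define $H^1:=\{u:X_iu\in L^2,\ 0\le i\le p\}$. The interior of a face with $n_H=0$ is an ordinary smooth boundary. We select any set of such faces, possibly none, and let $\HH=\HH(\M)$ be the closed subspace of those $u\in H^1$ whose traces on their interiors vanish. The selection induces spaces $\HH(\X)$ on the bases. Consider a form
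\[
\mathfrak a(u,v)=\sum_{i,i'=0}^p(a_{ii'}X_{i'}u,X_iv)_{L^2}
\]
with square matrices $a_{ii'}$ that are smooth on $\M$, and assume G\aa rding's inequality
\begin{equation}\label{garding}
\re\mathfrak a(u,u)\ge c\|u\|_{H^1}^2-C_0\|u\|_{L^2}^2,\qquad u\in\HH,\quad c>0.
\end{equation}

In a chart \eqref{iterated} put $\tau:=r_1\cdots r_{j-1}$ and $E:=\HH(\X)$. The operators $\tau rX_i$, $i\ge1$, are combinations with smooth coefficients of $r\partial_r$, of $\rx^{-1}V$, $V\in\V(\X)$, and of $rW$, $W\in\Vb(U)$. Thus
\[
\tau rX_i=Y_i(\y,r\partial_r)+rY_i',\qquad Y_i(\y,z)=\xi_i(\y)z+\Xi_i(\y),
\]
where $\xi_i(\y)\in C^\infty(\X)$, $\Xi_i(\y)\in\rx^{-1}\V(\X)$, $Y_0=0$, and $Y_i'$ is totally characteristic in $(\y,r)$ with smooth coefficients in $\mathcal L(E,L^2(\X))$. Up to a smooth positive factor, which we absorb into the coefficients and the right hand side,
\[
d\mathrm v=(\tau r)^2\,r^{-2\vartheta_H}\frac{dr}r\,d\lambda(\y)\,d\mathrm v_\X .
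\]
Here $d\lambda$ is Lebesgue measure times powers of $r_1,\dots,r_{j-1}$. Let $F$ be the anti-dual of $E$. The conormal symbol $h(\y,z):E\to F$ is defined by
\begin{equation}\label{formsymbol}
\langle h(\y,z)v,v'\rangle:=\sum_{i,i'}\big(a_{ii'}|_{r=0}\,Y_{i'}(\y,z)v,\ Y_i(\y,2\vartheta_H-\bar z)v'\big)_{L^2(\X)},
\end{equation}
and $\Sigma(\y)$ again denotes the set where it is not injective.

\begin{Thm}\label{var}
Let $f\in\A^\gamma_\QQ$, and let $u\in\HH$ satisfy $\mathfrak a(u,v)=(f,v)_{L^2}$ for all $v\in\HH$. Then $u\in\A^\gamma_\PP$ for the asymptotic type
\[
\PP(\y)=(\QQ(\y)+2)\cup\{z+n:\ z\in\Sigma(\y),\ \re z\ge\min\{\vartheta_H,0\},\ n\in\N\}.
\]
\end{Thm}

\begin{proof}
We begin with an embedding. By \eqref{frame}, if $w\in H^1$ and $\chi$ has compact support in a corner chart, then $\partial_{r_j}(\chi w)\in L^2$ for every $j$. Hardy's inequality $\int r^{n-1/2}|\phi|^2dr\le C\int r^{n+3/2}|\phi'|^2dr$ holds for $n\ge0$ and $\phi$ vanishing for large $r$. It gives $r_j^{-1/4}\chi w\in L^2$. Hence $H^1\subset\rho^\delta L^2$ continuously for some $\delta>0$, and $H^1\hookrightarrow L^2$ is compact. The same holds on every base $\X$.

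Next we prove conormal regularity. By the Lax--Milgram lemma the form $\mathfrak a+C_0(\cdot,\cdot)_{L^2}$ has a solution operator $G:L^2\to\HH$, and $u=G(f+C_0u)$. Let $\Phi_t$ be as in Section 4. The flows preserve each face and the module $\rho^{-1}\V$, hence also $\HH$. The form $\mathfrak a(\Phi_t^{-1}\cdot,\Phi_t^{-1}\cdot)$ is of the same kind as $\mathfrak a$, with coefficients smooth in $t$, and so is the transformed scalar product. Therefore $\Phi_tG\Phi_t^{-1}$ is smooth in the norm of $\mathcal L(L^2,\HH)$. As in Section 4 it follows that $T_1\cdots T_nGg\in\HH$ for $g\in\Hb^{n,\gamma}$ and $T_i\in\mathcal N$. Since $\HH\subset\Hb^{1,\gamma}$ by \eqref{incl}, the operator $G$ maps $\Hb^{n,\gamma}$ to $\Hb^{n+1,\gamma}$. Induction gives
\begin{equation}\label{allT}
T_1\cdots T_nu\in\HH\qquad\text{for all }n\text{ and all }T_i\in\mathcal N .
\end{equation}
In particular, $u\in\Hb^{\infty,\gamma+\delta}\subset\A^\gamma$.

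Fix an iterated wedge chart and $\y^0$. Write $\|\cdot\|$ for the norm of $L^2(\X)$, and $\|\nabla v\|^2=\sum\|\rx^{-1}Vv\|^2$, where $V$ runs through generators of $\V(\X)$. Let $D$ be a product of the fields $\partial_{y_i}$, $r_i\partial_{r_i}$, $i\le j$. From \eqref{allT}, Lemma \ref{normaliser} (i) and Sobolev's theorem in $(\y,r)$ we see that $u$ is a smooth $E$-valued function with
\[
\|Du\|\le C\kappa r^{\gamma_H},\qquad\|\nabla Du\|+\|r\partial_rDu\|\le C\kappa r^{\vartheta_H}.
\]
Integrating $r\partial_rDu$ from a fixed positive value of $r$ we obtain $u\in\G^{\beta_0}(E)$ for every $\beta_0<\min\{\vartheta_H,0\}$.

Now test the equation with $\psi(\y,r)v'$, where $v'\in E$ and $\psi$ has compact support in the interior. We integrate by parts in $(\y,r)$ only. The formal adjoint of $r\partial_r$ for the measure $r^{-2\vartheta_H}dr/r$ is $2\vartheta_H-r\partial_r$. This gives the $F$-valued equation
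\begin{equation}\label{vareq}
h(\y,r\partial_r)u+rA'u=(\tau r)^2f,
\end{equation}
where $A'$ is totally characteristic with smooth coefficients in $\mathcal L(E,F)$.

It remains to see that $h$ is admissible. Insert the functions \eqref{test}, now with $\re z=\vartheta_H$ and $v\in E$, into \eqref{garding}. Their $L^2$-norms tend to zero. Passing to the limit as in Proposition \ref{pencil} we find
\[
\re\langle h(\y,z)v,v\rangle\ge c\big(\|\nabla v\|^2+|z|^2\|v\|^2\big),\qquad\y\in K,\quad\re z=\vartheta_H .
\]
For $|z|\ge1$ a bounded real shift of $z$ changes the left hand side by at most $C(\|\nabla v\|\,\|v\|+|z|\,\|v\|^2)$. Thus in every strip $h(\y,z)$ is uniformly coercive for large $|\im z|$. It is then bijective and satisfies \eqref{adm}. The terms in \eqref{formsymbol} that depend on $z$ factor through the compact embedding $E\hookrightarrow L^2(\X)$ or its adjoint. So all $h(\y,z)$ are Fredholm operators, and $h$ is admissible.

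Choose $\beta_0<\min\{\vartheta_H,0\}$ so close to this bound that no point of $\Sigma(\y^0)$ has real part in $[\beta_0,\min\{\vartheta_H,0\})$. The induction in the proof of Theorem \ref{main}, applied to \eqref{vareq}, gives $u\in\G^\beta_{\PP(\y^0)}(E)$ for all $\beta$. Lemma \ref{transfer} finishes the proof.
\end{proof}

An \emph{iterated wedge metric} is a Riemannian metric $g$ on $\operatorname{int}\M$ such that the matrix of $\rho^{-2}g$ in the frames \eqref{frame} is smooth and positive definite up to the boundary. Its volume density is a smooth positive multiple of $d\mathrm v$, and $H^1$ is its first Sobolev space. Thus $\int(|\nabla u|_g^2-\lambda|u|^2)\,d\mathrm{vol}_g$ is a form of the above kind.

Similarly, let $M\subset\R^d$ be the image of a compact Lipschitz polyhedron under a diffeomorphism of $\R^d$. Introducing polar coordinates around its faces in the order of increasing dimension produces a stretched manifold on which the fields $\rho\,\partial_{x_1},\dots,\rho\,\partial_{x_d}$ form a frame of $\V$, cf.\ \cite{BMNZ}. Theorem \ref{var} therefore has the following consequences.

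\begin{Cor}\label{examples}
The expansions \eqref{pointwise} and \eqref{joint} hold
\begin{itemize}
\item[\textup{(i)}] for all eigenfunctions of the Laplacian, with form domain $\HH$, of an arbitrary iterated wedge metric on a space of arbitrary singularity order;
\item[\textup{(ii)}] for weak solutions of second order systems with smooth coefficients and smooth right hand side in a curved polyhedron $M$ of any dimension, with homogeneous Dirichlet conditions on some facets and natural conditions on the others, whenever \eqref{garding} holds.
\end{itemize}
\end{Cor}

If in (i) the metric has the leading part $dr^2+r^2g_\X(y)+g_Y$ at a stratum $Y$, and $n=\dim\X\ge1$, then the exponents at $y$ are among the numbers
\[
\frac{1-n}2+\sqrt{\frac{(n-1)^2}4+\lambda_i(y)}+n',\qquad n'\in\N,
\]
where $\lambda_i(y)$ are the eigenvalues of the Laplacian of $g_\X(y)$ on the singular base. By Korn's inequality, (ii) includes linear elasticity.

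\begin{Rem}
The Dirichlet problem in such a polyhedron for a strongly elliptic system $L$ of order $2m$ falls directly under Theorem \ref{main}. Take $A=\rho^{2m}L$ and the weight $\gamma':=\gamma+m$, so that $H^{0,\gamma'}=\rho^mL^2$. Since $\rho$ is comparable to the distance from $\partial M$, the inequalities of Hardy and G\aa rding give
\[
\|u\|_{0,\gamma'}\le C\|u\|_{H^m(M)}\le C\big(\|Au\|_{0,\gamma'}+\|\rho^mu\|_{0,\gamma'}\big),\qquad u\in H_0^m(M).
\]
Interior estimates on Whitney balls give $\|u\|_{2m,\gamma'}\le C(\|Au\|_{0,\gamma'}+\|u\|_{0,\gamma'})$. Hence $A$ is left elliptic for $\gamma'$, and every $u\in H^m_0(M)$ with $Lu\in C^\infty(M)$ belongs to $H^{2m,\gamma'}$.
\end{Rem}

\section{Non-linear equations}

Let $D_1,\dots,D_p$ be real generators of $\DV^m$. For a function $u$ with values in $\R^\nu$ we write $w:=(D_1u,\dots,D_pu)$ and consider the equation
\begin{equation}\label{nonlin}
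\Psi(\cdot,w)=f,
\end{equation}
where $\Psi$ is a smooth real vector-valued function on $\M\times\R^{p\nu}$ with $\Psi(\cdot,0)=0$. Then $\Psi(\cdot,w)=Au+\Psi_2(\cdot,w)$, where $A\in\DV^m$ is the linearisation at $0$, and $\Psi_2$ vanishes to second order at $w=0$.

\begin{Thm}\label{nl}
Let $A$ be left elliptic for a weight $\gamma$ with all $\gamma_H>0$. Let $f\in\A^\gamma_\QQ$, where all $\QQ(\y)$ lie in $\{\re z>0\}$. Let $u$ be a solution of \eqref{nonlin} such that, for some $\delta>0$,
\begin{equation}\label{interior}
|Du|\le C_D\rho^{\gamma+\delta}\qquad\text{for all }D\in\textstyle\bigcup_n\DV^n .
\end{equation}
Then $u\in\A^\gamma_\PP$, where $\PP(\y)$ is the additive semigroup generated by $1$, $\QQ(\y)$ and $\Sigma(\y)\cap\{\re z>\gamma_H\}$.
\end{Thm}

The bounds \eqref{interior} are of the kind supplied by rescaled interior estimates. They involve only the degenerate derivatives.

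\begin{proof}
We first show that $u\in\A^\gamma$. Decrease $\delta$ so that $A$ is left elliptic for $\gamma':=\gamma+\delta/2$ and $f\in\Hb^{\infty,\gamma'}$. By \eqref{interior} we have $u\in H^{m,\gamma'}$, i.e.\ $w\in\Hb^{s,\gamma'}$ for $s=0$. Suppose that this holds for some $s\ge0$. For uniformly bounded $w$ the standard product and composition estimates, cf.\ \cite[Chapter 13]{Ta}, give
\[
\|\Psi_2(\cdot,w)\|_{H^s}\le C\|w\|_{L^\infty}\|w\|_{H^s}.
\]
We apply this after localising to logarithmic cubes. Since $|w|\le C\rho^\delta$, summation over the cubes shows that $\Psi_2(\cdot,w)\in\Hb^{s,\gamma'+\delta}$. By \eqref{interior} and \eqref{incl} we also have $\Psi_2(\cdot,w)\in\Hb^{n,\gamma'-n}$ for all $n\in\N$. Interpolation with the parameter $\theta=\delta/(n+\delta)$ leads to the weight $\gamma'$ and the smoothness $s+\theta(n-s)$, which exceeds $s+\delta/2$ for large $n$. Thus $Au=f-\Psi_2(\cdot,w)\in\Hb^{s+\delta/2,\gamma'}$, and Proposition \ref{conormal} (ii) yields $w\in\Hb^{s+\delta/2,\gamma'}$. By induction $u\in\Hb^{\infty,\gamma'}\subset\A^\gamma$.

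The generators of $\PP(\y)$ have positive real parts, and only finitely many of them lie in any left half-plane. So $\PP$ is an asymptotic type. Let $E$, $F$ and $\Pi=\PP(\y^0)$ be as in the proof of Theorem \ref{main}, and put $\alpha:=\min\{1,\gamma_H\}$. We claim that for scalar functions $a,a'\in\A^\gamma$
\begin{equation}\label{product}
a,\,a'\in\G^\beta_\Pi(F)\qquad\Longrightarrow\qquad aa'\in\G^{\beta+\alpha}_\Pi(F).
\end{equation}
Indeed, let $P$ be a $\Pi$-polynomial for $a$, of degree $d\ge1$, and $B(\y)$ its companion matrix. The vector $\mathbf a:=((r\partial_r)^ia)_{i<d}$ satisfies $(r\partial_r-B)\mathbf a\in\G^\beta(F)$ componentwise. Form $\mathbf a'$ and $B'$ in the same way, and set $B'':=B\otimes1+1\otimes B'$. As all weights are positive, the totally characteristic derivatives of $a$ and $a'$ are pointwise $O(r^\alpha)$. Hence Leibniz' rule gives
\[
(r\partial_r-B'')(\mathbf a\otimes\mathbf a')\in\G^{\beta+\alpha}(F).
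\]
Applying the adjugate matrix of $z-B''(\y)$, with $z$ replaced by $r\partial_r$, we see that $\det(r\partial_r-B''(\y))$ maps $aa'$ into $\G^{\beta+\alpha}(F)$. The eigenvalues of $B''(\y^0)$ lie in $\Pi+\Pi\subseteq\Pi$. This proves \eqref{product}.

Suppose now that $u\in\G^\beta_\Pi(E)$, as is the case for $\beta=\gamma_H$. Then the components of $w$ belong to $\G^\beta_\Pi(F)$. Expand $\Psi_2$ in $w$ by Taylor's formula up to order $L$. The monomials have degree at least two and smooth coefficients, so they lie in $\G^{\beta+\alpha}_\Pi(F)$ by \eqref{product} and Lemma \ref{closure}. The remainder belongs to $\A^{L\gamma}$, hence to $\G^{\beta+\alpha}(F)$ for large $L$. Therefore
\[
h(\y,r\partial_r)u=f-rA'u-\Psi_2(\cdot,w)\in\G^{\beta+\alpha}_\Pi(F),
\]
and Proposition \ref{mellin} gives $u\in\G^{\beta+\alpha/2}_\Pi(E)$. The assertion follows by induction and Lemma \ref{transfer}.
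\end{proof}

\end{document}
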